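\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\Bw}{\boldsymbol{w}}
\newcommand{\Bf}{\boldsymbol{f}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bp}{\boldsymbol{\varphi}}
\newcommand{\Bc}{\boldsymbol{\chi}}
\newcommand{\Bt}{\boldsymbol{\tau}}
\newcommand{\Bn}{\boldsymbol{\nu}}
\newcommand{\Bx}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\curl}{curl}

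\begin{document}

\title[Nontrivial axisymmetric D-solutions]{Nontrivial axisymmetric D-solutions to steady Navier-Stokes system in a perforated layer domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Liouville property of D-solutions to the steady Navier-Stokes system can be destroyed by arbitrarily thin obstacles, even in the symmetry classes where it is known to hold. From a layer whose width grows like $r^\beta$ with $\beta>\frac23$, or from $\R^3$, we remove a locally finite family of circular rings of arbitrarily small total area. The remaining domain carries a nontrivial smooth axisymmetric solution without swirl, with zero force, no-slip boundary conditions and finite Dirichlet integral. The solution is a limit of compactly supported solenoidal fields, and it lies in $L^p$ for $4<p\le6$. The exponent $4$ is optimal. We also obtain a nontrivial D-solution in the plane with small discs removed. The proof builds an infinite chain of almost lossless ejectors.
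\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the unforced steady Navier-Stokes system with no-slip boundary conditions,
\begin{equation}\label{NS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla P=0,\quad \nabla\cdot\Bu=0\quad\text{in }\Omega,\qquad \Bu=0\quad\text{on }\partial\Omega .
\end{equation}
A solution with $\int_\Omega|\nabla\Bu|^2<\infty$ is called a D-solution. Let $V(\Omega)$ be the completion, in the norm $\|\nabla\cdot\|_{L^2}$, of the smooth solenoidal fields with compact support in $\Omega$. This is the class in which Leray's method \cite{Le} produces solutions. The Liouville problem asks whether every solution of \eqref{NS} in $V(\Omega)$ is zero.

For $\Omega=\R^3$ the problem is open, even for axisymmetric flows; see \cite{WY} for a recent account. The answer is affirmative if $\Bu\in L^{9/2}$ \cite[Section X.9]{Ga}. Two symmetry classes are fully understood in the whole space. D-solutions in $\R^2$ are constant, by Gilbarg and Weinberger \cite{GW}. Axisymmetric D-solutions without swirl in $\R^3$ are constant, by Korobkov, Pileckas and Russo \cite{KPR}.

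When the boundary is not compact, Heywood \cite{He} found nonzero D-solutions which carry a flux through an aperture. They exist already for the Stokes system and do not belong to $V(\Omega)$. Otherwise the known results are Liouville-type theorems, many of them based on Saint-Venant estimates as in \cite{LS}. D-solutions in a slab vanish \cite{CPZZ,BGWX}. In an axisymmetric layer with Lipschitz walls and width $O(r^\beta)$, where $r=\sqrt{x_1^2+x_2^2}$, axisymmetric D-solutions vanish if $\beta<\frac12$ \cite{ZP}. Han, Wang and Xie \cite{HWX} extended this to $\beta<\frac45$. Their theorem applies in particular to
\[
\Lambda_\beta=\big\{x\in\R^3:\ |x_3|<(1+r^2)^{\beta/2}\big\},\qquad \beta<\tfrac45 .
\]

One might expect the assumptions on the boundary in these theorems to be technical, at least for planar flows and for flows without swirl. Our first main result shows that they are not. By a \emph{ring} we mean the solid torus obtained by rotating a closed disc about the $x_3$-axis.

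\begin{theorem}\label{th1}
Let $\Lambda=\Lambda_\beta$ with $\frac23<\beta\le1$, or $\Lambda=\R^3$, and let $\eta>0$. There is a locally finite family of disjoint rings $T_i\subset\Lambda$, of total surface area less than $\eta$, with the following property. In $\Omega=\Lambda\setminus\bigcup_iT_i$, the system \eqref{NS} has a solution $\Bu\not\equiv0$ such that

(a) $\Bu\in C^\infty(\overline\Omega)$ is axisymmetric and has no swirl;

(b) $\Bu\in V(\Omega)$, and $\Bu\in L^p(\Omega)$ for $4<p\le6$.
\end{theorem}

\begin{remark}
The theorem of \cite{HWX} for $\frac23<\beta<\frac45$, the theorem of \cite{KPR}, and the $L^{9/2}$ criterion all fail once these rings are removed. So does the energy equality.
\end{remark}

\begin{remark}
The Stokes system has only the zero solution in $V(\Omega)$, whatever $\Omega$ is. Hence, unlike in \cite{He}, the phenomenon is nonlinear.
\end{remark}

The second main result is the planar counterpart, to be compared with \cite{GW}.

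\begin{theorem}\label{th2}
For every $\eta>0$ there is a locally finite family of disjoint closed discs in $\R^2$, with sum of radii less than $\eta$, whose complement $\Omega$ carries a solution $\Bu\in V(\Omega)\cap C^\infty(\overline\Omega)$ of \eqref{NS} with $\Bu\not\equiv0$.
\end{theorem}

The following consequence of the classical energy argument shows that the range $p>4$ is optimal, and that some growth of the layer is needed.

\begin{proposition}\label{pr:pos}
Let $\Omega\subset\R^3$ be open and let $\Bu\in V(\Omega)$ be a weak solution of \eqref{NS}. Then $\Bu\equiv0$ if $\Bu\in L^4(\Omega)$, or if $\Bu$ is axisymmetric and $\Omega\subset\Lambda_{1/2}$.
\end{proposition}

\begin{remark}
We do not decide the range $\frac12<\beta\le\frac23$. Our domains have infinitely many holes, so the problems in $\R^3$ itself and in unperforated layers with $\beta>\frac45$ remain open.
\end{remark}

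Let us describe the mechanism. A nontrivial solution must import energy from infinity at a fixed rate. If a flux $q$ enters at pressure $0$ and leaves at pressure $-Q$, this rate is $qQ$. We let $q\to\infty$ and $Q\to0$ by means of a chain of ejectors (jet pumps), each of which doubles $q$ and almost halves $Q$. The losses must be summable. An ejector is efficient if it mixes its two streams at a speed much larger than $\sqrt Q$. In two dimensions, however, the friction on the walls of the mixing channel then exceeds the transmitted power. To overcome this, we line the mixing channel with two thick layers of fluid which circulate in closed loops. The channel is folded, so that these layers can return along short cuts.

We first construct such a flow with an additional friction force $-M(x)\Bu$, $M\ge0$. This reduces the problem to a scalar differential inequality in the von Mises variables of boundary layer theory \cite{OS}. Our diffuser is modelled on the similarity solutions of Falkner and Skan \cite{FS} and on Stratford's flow with zero skin friction \cite{St}. We then replace the friction by small obstacles. That critically small holes produce such a force is due to Cioranescu and Murat \cite{CM} and, for the Stokes system, to Allaire \cite{Al}. Here the approximation has to be turned into an exact solution, which we achieve by unique continuation.

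Section \ref{S2} contains the notation and the reduction to a differential inequality. The ejector is built in Section \ref{S3} and the chain in Section \ref{S4}. Section \ref{S5} removes the friction and proves the two theorems.

\section{Preliminaries}\label{S2}

\begin{proof}[Proof of Proposition \ref{pr:pos}]
If $\Bu\in L^4$, test the equation with compactly supported solenoidal fields converging to $\Bu$. This gives $\int|\nabla\Bu|^2=\frac12\int\Bu\cdot\nabla|\Bu|^2$. The right side vanishes, because $R^{-1}\int_{|x|<R}|\Bu|^3\to0$. In the second case, the inequalities of Ladyzhenskaya and Poincar\'e in the meridional plane give
\[
\int_{R<r<2R}|\Bu|^4\le C\Big(\int_{R/2<r<4R}|\nabla\Bu|^2\Big)^2\qquad(R\ge1),
\]
so that $\Bu\in L^4$.
\end{proof}

We prove both theorems together. Let $(r,z)$ be cylindrical coordinates and $\varrho=r$ in the axisymmetric case. In the planar case let $(r,z)$ be Cartesian coordinates, $\varrho=1$ and $\Lambda=\R^2$. Sets are identified with their sections in the $(r,z)$-plane. All vector fields have the form $u^r(r,z)\Be_r+u^z(r,z)\Be_z$, and solenoidal ones are given by a stream function: $\varrho u^r=\partial_z\psi$, $\varrho u^z=-\partial_r\psi$. A \emph{test field} is a smooth compactly supported solenoidal field of this form. By symmetry, it suffices to check weak formulations on test fields.

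Write $\cL\Bu=\Delta\Bu-(\Bu\cdot\nabla)\Bu$. We shall study the system with friction
\begin{equation}\label{Br}
\cL\Bu-\nabla P=M\Bu,\qquad\nabla\cdot\Bu=0,\qquad M\ge0 .
\end{equation}
Suppose $\Bu\ne0$, and let $\Bt=\Bu/|\Bu|$ and $\Bn$ be the unit tangent and normal of the streamlines. Then \eqref{Br} holds for some $M>0$ exactly when
\begin{equation}\label{cond}
\partial_{\Bn}P=\Bn\cdot\cL\Bu,\qquad\partial_{\Bt}P<\Bt\cdot\cL\Bu .
\end{equation}
The first condition is an ordinary differential equation along the integral curves of $\Bn$, which we call \emph{cross-sections}. It determines $P$ up to a function that is constant on each cross-section. The next lemma follows from the method of characteristics and Gronwall's inequality.

\begin{lemma}\label{le:char}
Let $m,g$ be bounded and Lipschitz in $t$ on a strip $|y|\le Y$, with $Y(|m|+|m_t|)\le1$. Then the problem $\pi_y-m\pi_t=g$, $\pi(t,0)=0$ has a Lipschitz solution, and $|\pi|+|\pi_t|\le CY\sup(|g|+|g_t|)$.
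\end{lemma}

Let $\eps>0$ be a small parameter. A quantity is \emph{tame} if it and each of its derivatives is bounded by some power of $1/\eps$. Exponents denoted by $C$ do not depend on $\eps$.

Take units in which the viscosity is $h$. Consider an arc with arc length $t/h$ and curvature $h\kappa(t)$, where $\kappa$ is tame, and let $y$ be the normal coordinate. Let $\psi(t,y)$ be tame in a channel with tame walls along this arc, with $w=\psi_y>0$ in the fluid. Regard $Z=w^2$ as a function of $(t,\psi)$, and for a tame function $\Pi(t)$ put
\begin{equation}\label{res}
\cR=\sqrt Z\,Z_{\psi\psi}-Z_t-2\Pi'(t).
\end{equation}

\begin{lemma}\label{le:slender}
Suppose that $\cR\ge\eps^C$, and that the slope $m=-\psi_t/\psi_y$ extends to a strip $|y|\le\eps^{-C}$ containing the channel with $|m|+|m_t|\le\eps^{-C}$. If $h\le\eps^{C_0}$ with $C_0$ large, the planar field with stream function $\psi$ satisfies \eqref{cond} with a Lipschitz pressure $P=\Pi+\pi$, where $|\pi|+|\pi_t|\le h\eps^{-C'}$. One may add to $P$ any function which is constant on cross-sections and obeys a bound of the same type.

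The same holds for the axisymmetric field with stream function $R\psi$, if the channel has diameter at most $2/h$ and lies at distance $R+O(1/h)$ from the axis, where $R\ge h^{-3}$.
\end{lemma}

\begin{proof}
In the frame of the arc the velocity has components $w$ and $hmw/(1-h\kappa y)$. Up to $O(h^2\eps^{-C})$, the tangential component of $\cL\Bu$ is
\[
h(w_{yy}-ww_t-mww_y)=\tfrac h2\big(\sqrt Z\,Z_{\psi\psi}-Z_t\big).
\]
The normal component and its $t$-derivative are $O(h\eps^{-C})$. In the axisymmetric case the factor $R/r$ and the lower order terms of $\Delta$ fit into these errors. Hence the first condition in \eqref{cond} is an equation for $\pi$ as in Lemma \ref{le:char}, with coefficient $h^2m(1-h\kappa y)^{-2}$ and with $g,g_t=O(h\eps^{-C})$. Thus $\pi,\pi_t,\pi_y=O(h\eps^{-C'})$. The derivative along the arc is $h\partial_t$, and $\Bt$ makes an angle $O(h\eps^{-C})$ with the arc. Therefore $\Bt\cdot(\cL\Bu-\nabla P)=\frac h2\cR+O(h^2\eps^{-C''})>0$.
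\end{proof}

\section{Flows with friction in an ejector}\label{S3}

Throughout this section,
\[
\gamma=\eps^{10},\qquad n=\eps^{-20},\qquad\mu=\eps^{40},\qquad\delta=\eps^{C_*},
\]
where $C_*$ is a large constant.

\subsection{Elementary passages}
A \emph{profile} on $[\psi_-,\psi_+]$ is a function
\[
Z=a(\psi)(\psi-\psi_-)^{4/3}(\psi_+-\psi)^{4/3},\qquad a>0,\quad a\text{ and }1/a\text{ tame}.
\]
A \emph{state} is a pair $(\Pi,Z)$ of a number and a profile. A \emph{passage} is a family of states, $0\le t\le T$, such that $T,1/T,\Pi,a,1/a$ are tame and $\cR\ge\eps^C$.

A passage defines a channel through $y=y_0(t)+\int Z^{-1/2}d\psi$, with an arbitrary tame offset $y_0$. Using $|\psi-\psi_\pm|^{1/3}$ as a coordinate near the walls, one sees that $\psi(t,y)$ and $m$ are tame up to the walls, and that $w$ vanishes there exactly to second order. In particular $\sqrt ZZ_{\psi\psi}=2w_{yy}$ is tame, and Lemma \ref{le:slender} applies. Passages can be concatenated: since $\cR$ is affine in $(Z_t,\Pi')$, it suffices to mollify $a$ and $\Pi$ near the junction at a scale $\eps^C$.

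\begin{lemma}\label{le:short}
If $Z_1+2\Pi_1\le Z_0+2\Pi_0-\mu$ pointwise, then $(\Pi_0,Z_0)$ is led to $(\Pi_1,Z_1)$ by a passage of length $\eps^C$, for any large $C$.
\end{lemma}

\begin{proof}
Linear interpolation over a length $T$ gives $\cR\ge\mu/T-\sup|\sqrt ZZ_{\psi\psi}|$.
\end{proof}

We call such passages \emph{short}, and take their lengths below $\mu^2$.

Fix a smooth function $G$ on $(0,\infty)$ with $G'>0$, $G(y)=y^{4/3}$ for $y\le\frac12$ and $G(y)=1-e^{-y}$ for $y\ge1$. Fix also a smooth $G_0$ with $G\le G_0\le1$, equal to $G$ for $y\le\frac12$ and to $1$ for $y\ge1$. Given interior points $\psi_i$, set
\[
Z^{(\delta)}=Z\prod_iG_0(|\psi-\psi_i|/\delta).
\]
This describes adjacent channels separated by \emph{plates} of zero thickness at the streamlines $\psi_i$.

\begin{lemma}\label{le:plate}
Let $Z\le2$ be a profile, independent of $\delta$, which is constant within distance $\eps/2$ of each of at most three points $\psi_i$, spaced at least $1$ apart.

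(a) The state $(\Pi,Z)$ can be led to $(\Pi-O(\mu),Z^{(\delta)})$ over a length $O(\mu^2)$.

(b) If $Z(\psi_i)\ge\frac12$, then $(\Pi,Z^{(\delta)})$ can be led to $(\Pi-O(\mu),Z)$.

\noindent In both cases Lemma \ref{le:slender} applies across the whole channel.
\end{lemma}

\begin{proof}
\emph{Step 1. The edge of a plate.} For $0\le e\le1$ consider the model
\begin{equation}\label{edge}
w=e+y^2/9,\qquad\psi=ey+y^3/27 .
\end{equation}
For $e=0$ it gives $w^2=|\psi|^{4/3}$. At fixed $\psi$ one has $\partial_e(w^2)=2(e-y^2/9)$. Use a fixed cut-off to define $\Xi_e(\psi)$, equal to this $w^2$ for $|\psi|\le\frac12$ and to $|\psi|^{4/3}$ for $|\psi|\ge1$. In $Z^{(\delta)}$, replace the factor $G_0$ on $|\psi-\psi_i|\le\delta\mu^{3/4}$ by
\[
\mu\,\Xi_e\big((\psi-\psi_i)/(\delta\mu^{3/4})\big).
\]
For $e=0$ nothing is changed, and for $e=1$ the plate is gone.

Let $e=e(t)$ pass between $0$ and $1$, in either direction, over a length $T=\eps^C$, as the eighth power of a smooth step function. Then $|Z_t|\le C\mu/T$, and $w_{yy}$ is tame independently of $T$. So a linear pressure drop of size $O(\mu)$ gives $\cR\ge1$. Choose the offset so that the plate lies on $y=0$. The function $\psi(t,y)$ is tame. In the model, $m=-e'y/w$. Since $|e'|+|e''|\le\eps^{-C}e^{3/4}$, $e\le w$ and $|y|\le3\sqrt w$, both $m$ and $m_t$ are bounded by a power of $1/\eps$. We treat the plates one after another.

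Part (a) follows: lower $Z$ to the profile with $e=1$ by Lemma \ref{le:short}, and then let $e$ decrease to $0$.

\emph{Step 2. The wakes.} For (b), first let $e$ increase to $1$. Put $\Sigma=\sech$ and consider
\[
\widetilde Z=Z\prod_i\big(1-\lambda\Sigma(y_i)\big),\qquad y_i=\frac{\psi-\psi_i}b,
\]
\[
b=\delta\mu^{-1/2}e^s,\qquad\lambda=\sech^2\Big(\frac s{80}+\sqrt\mu\Big),\qquad\frac{ds}{dt}=\frac{10}{b^2}.
\]
At $s=0$ we have $\widetilde Z\le Z$, and $\widetilde Z=O(\mu)$ for $|\psi-\psi_i|\le\delta$. So this profile is reached by a short passage with pressure drop $O(\mu)$. We stop when $\lambda=\mu$. Then $b\le C\delta\mu^{-41}$.

Let $\vartheta=\sqrt{1-\lambda}$. Apart from $-2\Pi'$ and terms bounded by a power of $1/\eps$ independent of $C_*$, the residual $\cR$ is the sum over $i$ of
\[
\frac{Z\lambda}{b^2}\Big[-\sqrt{\widetilde Z}\,\Sigma''-10y_i\Sigma'-\tfrac14\vartheta\Sigma\Big].
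\]
Indeed, the interactions between different plates, and with the nonconstant part of $Z$, are exponentially small. For $|y_i|\le\frac12$ we have $-\Sigma''\ge\Sigma/2$ and $\sqrt{\widetilde Z}\ge\vartheta/2$. For $|y_i|\ge\frac12$ we have $|\Sigma''|\le\Sigma$ and $-y_i\Sigma'\ge\Sigma/5$. So the bracket is nonnegative. The remaining terms are absorbed by $\Pi'=-\eps^{-C}$. The length is at most the final value of $b^2$, so the pressure drop is below $\mu$ if $C_*$ is large. A last short passage leads to $Z$.
\end{proof}

\subsection{The mixer and the diffuser}
Let $\langle\psi\rangle$ be a fixed smooth even function with values in $[1,\infty)$, equal to $1$ for $|\psi|\le\frac32$ and to $|\psi|$ for $|\psi|\ge2$. On $[-n,n]$ put
\[
Z_*=(1-\langle\psi\rangle/n)^{4/3}.
\]
Let $g$ be smooth with $g=0$ outside $(-1-2\eps,1-\eps)$, $g=-1$ on $[-1-\eps,\eps]$ and $g=1+10\eps$ on $[2\eps,1-2\eps]$. We take $g$ monotone in the three gaps, with $|g^{(k)}|\le C_k\eps^{-k}$. Then $\int g\ge\eps$, and $g\le0$ for $|\psi|\ge1$.

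\begin{lemma}\label{le:mix}
The state $(0,Z_*+\gamma g)$ can be led to $(\eps^{36}/20,Z_*)$.
\end{lemma}

\begin{proof}
Let $\Gamma_t$ be the heat kernel on $\R$. Let $\chi$ be a cut-off equal to $1$ for $|\psi|\le\eps^{-5/2}$ and to $0$ for $|\psi|\ge2\eps^{-5/2}$. For $0\le t\le T=\eps^{-4}$ set
\[
Z=Z_*+\gamma\zeta,\qquad\zeta=\chi\,(\Gamma_t*g-\eps^6t\,\Gamma_{t+1}),\qquad\Pi=\frac t{10n^2}.
\]
Where $\chi\neq1$, the function $\zeta$ and its derivatives are $O(e^{-c/\eps})$. Where $\chi=1$,
\[
\zeta_{\psi\psi}-\zeta_t=\eps^6\Gamma_{t+1},\qquad|\zeta_{\psi\psi}|\le C\eps^{-2}\Gamma_{t+1},\qquad\sqrt Z=1+O(\gamma).
\]
For the middle bound we used $|g''|\le C\eps^{-2}\Gamma_1$. Hence $\gamma(\sqrt Z\zeta_{\psi\psi}-\zeta_t)\ge\frac12\eps^{16}\Gamma_{t+1}$ there.

For $|\psi|\ge2$ we have $\sqrt{Z_*}Z_*''=\frac49n^{-2}$, so $\sqrt ZZ_*''-2\Pi'\ge\frac15n^{-2}$. For $|\psi|\le2$ this quantity is $O(\eps^{20})$, whereas $\eps^{16}\Gamma_{t+1}\ge c\eps^{18}$. Thus $\cR\ge\frac16n^{-2}$.

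On the support of $\chi$ we have $\Gamma_{T+1}\le2\Gamma_T$ and
\[
\Gamma_T*g(\psi)=\Gamma_T(\psi)\int g(\xi)e^{(2\psi\xi-\xi^2)/4T}d\xi\ge\big(\eps-C\eps^{3/2}\big)\Gamma_T(\psi).
\]
So $\zeta(T,\cdot)\ge0$. Since $\Pi(T)=\eps^{36}/10$, a short passage finishes the proof.
\end{proof}

\begin{lemma}\label{le:diff}
Let $\frac12\le U_0\le1$. The state $\big(\Pi_0,\,U_0^2G_0((1-|\psi|)/\delta)\big)$ on $[-1,1]$ can be led to $\big(\Pi_0+\frac12U_0^2-O(\mu),\,Z_1\big)$, for any profile $Z_1=O(\mu)$.
\end{lemma}

\begin{proof}
With a constant $A$ to be chosen, set
\[
Z=U^2G\Big(\frac{1-\psi}b\Big)G\Big(\frac{1+\psi}b\Big),\qquad b=\delta e^s,\qquad U=U_0e^{-s/(5A)},\qquad\frac{ds}{dt}=\frac{AU}{b^2},
\]
and $\Pi=\Pi_0-\mu+\frac12(U_0^2-U^2)-\mu t$. The state at $s=0$ is reached by a short passage, since $G\le G_0$. We stop when $U^2=\mu$. For large $C_*$ we then still have $b\le\eps$ and $t\le1$. With $y=(1-|\psi|)/b$, up to an exponentially small error,
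\[
\cR=\frac{U^3}{b^2}\Big[\sqrt G\,G''+AyG'-\tfrac25(1-G)\Big]+2\mu .
\]
For $y\le\frac12$ the bracket is positive, because $\sqrt GG''=\frac49$. For $y\ge\frac12$ it is positive if $A$ is large, because $|G''|+1-G\le CyG'$. A short passage leads to $Z_1$.
\end{proof}

\subsection{Assembly}
For a flux $k\in\{1,2\}$, the \emph{port profile} on $[0,k]$ is $k^2\mu\,G_0(4\psi/k)G_0(4-4\psi/k)$. Its channel has a width $d_*\asymp\mu^{-1/2}$ independent of $k$. Its stream function is $kF_0(y/d_*)$ for a fixed smooth function $F_0$.

We return to viscosity $1$.

\begin{proposition}\label{pr:ej}
Let $\eps$ be small, and let $U,\ell,R>0$ satisfy $h=(U\ell)^{-1}\le\eps^{C_0}$. In the axisymmetric case assume $\ell\le h^3R$. Put $q=\varrho(R)U\ell$ and $Q=\gamma U^2$.

There is a solution of \eqref{Br}, with $0<|\Bu|\le CU$ and Lipschitz pressure, in a connected system of channels inside the square of side $\ell/h$ centred at $(R,0)$. It vanishes on the walls. It meets the vertical sides of the square in four horizontal ports $d_*\ell<|z|<2d_*\ell$, which carry the rescaled port profile and the following data. The pressures are correct up to $O(\mu U^2)$.
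\[
\begin{array}{c|c|c|c}
\text{port}&\text{position}&\text{flux}&\text{pressure}\\\hline
\mathsf A&\text{upper right}&2q\text{ entering}&-\eps Q\\
\mathsf B&\text{upper left}&q\text{ leaving}&-\frac32\eps Q\\
\mathsf C&\text{lower left}&q\text{ entering}&-Q\\
\mathsf E&\text{lower right}&2q\text{ leaving}&-(\frac12+7\eps)Q
\end{array}
\]
\end{proposition}

\begin{proof}
Use the units $\ell$ and $U$, so that the viscosity is $h$.

\emph{Step 1. The network.} We use a planar graph with three inner vertices $\mathsf S,\mathsf J,\mathsf K$. The edge $\mathsf{AS}$ runs to the left and splits into $\mathsf{SB}$ and $\mathsf{SJ}$. The edge $\mathsf{SJ}$ turns back and runs to the right, just above $\mathsf{CJ}$. The edge $\mathsf{JK}$ carries $-n\le\psi\le n$. At $\mathsf J$ it is formed, from bottom to top, by a return edge, $\mathsf{CJ}$, $\mathsf{SJ}$ and a second return edge. These occupy $[-n,-1]$, $[-1,0]$, $[0,1]$ and $[1,n]$. At $\mathsf K$ it splits along $\psi=\pm1$ into $\mathsf{KE}$ and the two return edges. The latter lead back to $\mathsf J$, one below $\mathsf{JK}$ and one above it.

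Add a constant to the prescribed pressures so that
\[
2\Pi_{\mathsf A}=1+\gamma+11\eps\gamma,\qquad2\Pi_{\mathsf C}=1-\gamma+13\eps\gamma,\qquad2\Pi_{\mathsf E}=1-\eps\gamma .
\]
On $\mathsf{AS}$ use Lemma \ref{le:plate}(a), and on $\mathsf{SB}$ a short passage. At $\mathsf J$ prescribe the state $(C_1\mu,(Z_*+\gamma g)^{(\delta)})$, with plates at $-1,0,1$ and with $C_1$ a large constant. Its parts on $[-1,0]$ and $[0,1]$ are reached along $\mathsf{CJ}$ and $\mathsf{SJ}$ by short passages. Indeed, $Z_*+\gamma g$ is at most $1-\gamma$ on the first interval and at most $1+\gamma+10\eps\gamma$ on the second.

On $\mathsf{JK}$ apply Lemma \ref{le:plate}(b), Lemma \ref{le:mix} and Lemma \ref{le:plate}(a). We arrive at $(\Pi_{\mathsf K},Z_*^{(\delta)})$, with plates at $\pm1$ and $\Pi_{\mathsf K}\ge\eps^{36}/30$. Since $g\le0$ for $|\psi|\ge1$, the two return edges can be short passages. On $\mathsf{KE}$ apply Lemma \ref{le:diff} with $U_0^2=1-O(1/n)$. This reaches the port profile with $2\Pi\ge1-O(\eps^{20})$, and one more short passage lowers $\Pi$ to $\Pi_{\mathsf E}$.

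At a cost of $O(\mu)$ in pressure, we may assume that the profiles are independent of $t$ near all vertices and ports, and that at a vertex $\Pi$ is the same linear function on all incident edges.

\emph{Step 2. The geometry.} Each edge now has a prescribed length in $t$, between two powers of $\eps$. Draw the graph at a scale which is a small multiple of the least of these lengths. Near a vertex let the incident arcs follow a common straight line, from which they bend apart in the order given above. Give each edge its prescribed length by inserting a meander. The curvatures are tame, and distinct strands of the meanders stay a power of $\eps$ apart.

Magnify the drawing by $1/h$ and place the channels along its arcs. Choose the offsets so that adjacent channels touch near a vertex and are separated by a gap before their arcs part. The ports are placed in the same way. The widths are tame, so for large $C_0$ the channels overlap nowhere. They define one smooth velocity field.

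\emph{Step 3. The pressure.} Apply Lemma \ref{le:slender} to each edge. Near a vertex it can also be applied across the stacked channels. On an overlap, two such pressures solve the same equation along the cross-sections. Their difference is therefore constant on cross-sections and is $O(h\eps^{-C})$ together with its $t$-derivative. Cutting off this difference gives a single pressure satisfying \eqref{cond}.
\end{proof}

\section{Flows with friction in a growing layer}\label{S4}

A \emph{medium} is a pair $(D,M)$, where $D$ is a connected open set and $M\ge0$ is locally bounded in $D$. Put
\[
\cE(\Bv)=\int_D|\nabla\Bv|^2+M|\Bv|^2,
\]
and let $V(D,M)$ be the completion of the test fields in $D$ with respect to $\cE$. A \emph{flow} in the medium is a weak solution of \eqref{Br} that belongs to $V(D,M)$. Fields are extended by zero outside $D$.

\begin{proposition}\label{pr:chain}
There is a medium $(D^0,M^0)$, with $\overline{D^0}\subset\Lambda\cap\{|z|<r\}$, which carries a flow $\Bu^0\ne0$. In the axisymmetric case $\Bu^0\in L^p$ for all $p>4$.

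The set $D^0$ consists of a sequence of ejectors joined by pairs of ducts $d(r)<|z|<2d(r)$. Each pair has a straight part, on which the flow is horizontal and $P=P(r)$ is smooth in each duct. There $\Bu^0$ vanishes on the walls exactly to first order, and $\cL\Bu^0-\nabla P$ is smooth and nonzero up to the walls. On bounded sets away from the edges of the plates, $M^0\le C\dist(\cdot,\partial D^0)^{-2}$.
\end{proposition}

\begin{proof}
\emph{Step 1. The ejectors.} For $j\ge j_0$, with $j_0$ large, set
\[
\eps_j=j^{-3},\qquad q_j=2^j,\qquad Q_j=(1-1/j)2^{-j},\qquad U_j^2=Q_j/\eps_j^{10},\qquad\ell_j=(h_jU_j)^{-1}.
\]
In the axisymmetric case fix $\frac23<\beta'<\beta$, with $\beta=1$ if $\Lambda=\R^3$, and take
\[
h_j=\eps_j^{C_0},\qquad R_j=q_jh_j,\qquad d_j=2^{\beta'j}.
\]
In the planar case take $h_j=2^{-j}$, $R_j=6^j$ and $d_j=4^j$. In both cases $q_j=\varrho(R_j)U_j\ell_j$.

Place the ejector of Proposition \ref{pr:ej} at $(R_j,0)$. Up to powers of $j$, its size is $2^{j/2}$ in the first case and $2^{5j/2}$ in the second. So the ejectors are far apart and lie in $\Lambda$. In the first ejector, join $\mathsf B$ to $\mathsf C$ by one more short passage.

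\emph{Step 2. The ducts.} Between the ejectors $j$ and $j+1$ let $\sigma=|z|/d(r)-1\in[0,1]$ and
\[
\psi=q_{j+1}\big[1-(1-e(r))F_0(\sigma)-e(r)(3\sigma^2-2\sigma^3)\big].
\]
The width $d$ starts and ends with the widths of the ports. It rises at a small fixed slope to $d_j$, stays constant, and falls again. The function $e\in[0,1]$ vanishes near the ports and equals $1$ on an interval where $d=d_j$. This is the straight part. We require $d^{k-1}|d^{(k)}|+d^k|e^{(k)}|\le c$ for $1\le k\le5$, and $(de')^2\le ce$, with $c$ small. The ducts lie in $\Lambda$.

In the coordinates $(r,\sigma)$, rescaled by $d$, the cross-sections have a small slope which is Lipschitz in $r$. Near $\sigma=0$ this follows from the boundedness of $e'\sigma/(e+\sigma)$ and of its $r$-derivative, and the other wall is alike. Moreover
\[
|\cL\Bu|+d|\nabla\cL\Bu|\le Ch_j^{-2}d^{-3}.
\]
By Lemma \ref{le:char}, \eqref{cond} holds if the pressure on one wall decreases along the flow at a rate at least $Ch_j^{-2}d^{-3}$. The total drop needed is therefore at most
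\[
Ch_j^{-2}\big((d_*\ell_j)^{-2}+R_jd_j^{-3}\big)=o(\eps_jQ_j).
\]
Indeed, the first term is $O(\eps_j^{30}Q_j)$. The second is at most $j^C2^{(1-3\beta')j}$ in the axisymmetric case and $C(3/8)^j$ in the planar case.

In the upper duct the available drop is at least $\eps_jQ_j/5$. In the lower duct it is
\[
Q_{j+1}-(\tfrac12+7\eps_j)Q_j+O(\eps_j^{30}Q_j)\ge\eps_jQ_j,
\]
because $Q_{j+1}/Q_j=\frac12j^2/(j^2-1)$. So the pressures can be matched, and we obtain a solution $\Bu^0$ of \eqref{Br} in a connected open set $D^0$. The stated properties of the straight parts hold by construction. The bound on $M^0$ holds since $M^0|\Bu^0|$ is bounded on bounded sets and $|\Bu^0|\ge c\dist^2$ near the walls.

\emph{Step 3. Finite energy.} Multiply \eqref{Br} by $\Bu^0$ and integrate over the part of $D^0$ to the left of a straight section. The fluxes of kinetic energy through the two ducts cancel, and the viscous boundary term tends to zero. The pressure term is at most $Cq_{j+1}Q_{j+1}\le C$. Hence $\cE(\Bu^0)<\infty$.

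In the axisymmetric case, ejector $j$ and the adjacent ducts contribute at most
\[
j^{C_p}\big(2^{(2-p/2)j}+2^{(2+\beta'(1-p))j}\big)
\]
to $\int|\Bu^0|^p$. This is summable for $p>4$.

\emph{Step 4. Approximation by test fields.} In ejector $j$, the stream through $\mathsf B$ and $\mathsf C$ is $0<\psi<q_j$, and the stream along $\mathsf{SJ}$ is $q_j<\psi<2q_j$. Fix $\theta\in C_c^\infty(0,2)$ with $\theta=1$ near $1$. Define a stream function $\psi_j$ as follows. To the left of the straight part preceding ejector $j$ it equals $\psi$. Within that part we pass from $\psi$ to $q_j\theta(\psi/q_j)$ by a cut-off in $r$ over a length $d_{j-1}$. In the ejector we cut this function off in $t$, on $\mathsf{AS}$ just before the plate begins, and on $\mathsf{JK}$ just after the plates have ended. Beyond these cuts $\psi_j=0$.

The corresponding field $\Bp_j$ has bounded support and satisfies $|\Bp_j|\le C|\Bu^0|$. Let $r_j$ be the left end of the first cut-off. Then
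\[
\cE(\Bu^0-\Bp_j)\le C\int_{r>r_j}\big(|\nabla\Bu^0|^2+M^0|\Bu^0|^2\big)+o(1).
\]
The error $o(1)$ comes from derivatives of $\theta$ and of the cut-offs. In the ducts it is bounded by $Cq_j$ times the drop computed in Step 2. In the ejector only a length $O(\mu^2)$ in $t$ is involved, so it is at most $Cq_jU_j^2(\mu^2+h_j^2\eps_j^{-C})$. Both bounds tend to zero.

It remains to approximate a fixed $\Bp_j$. Near each boundary component, $\psi_j$ differs from a constant by at most $C\dist\cdot|\Bu^0|$, and $|\Bu^0|\le C\dist$. At the edges of the plates this follows from \eqref{edge}. Cut off this difference within distance $\kappa$ of the boundary. The resulting change of the velocity is bounded by $C|\Bu^0|$, has bounded gradient, and is supported in a set whose measure tends to zero with $\kappa$. By dominated convergence $\Bp_j\in V(D^0,M^0)$. Hence $\Bu^0\in V(D^0,M^0)$.
\end{proof}

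\section{Flows in a perforated domain}\label{S5}

\subsection{Stability under a change of the medium}
A \emph{collar} is the part $r_1<r<r_2$ of a straight part of a pair of ducts. Let $\Bu$ be a flow in a medium $(D,M)$. Assume that $D,M,\Bu$ coincide with $D^0,M^0,\Bu^0$ for $r>r_1-1$, and that $B=D\cap\{r<r_2\}$ is bounded. Note that $B$ is connected in all our applications.

Consider media $(D_k,M_k)$ which agree with $(D,M)$ outside a fixed bounded subset of $\{r<r_1-1\}$. Let $\fa,\fa_k$ be the bilinear forms of the energies over $\{r<r_2\}$. Let $H,H_k$ be the closures of the test fields supported there. We say that the media \emph{converge} if the following conditions hold.

\smallskip
(C1) If $\Bv_k\in H_k$, $\fa_k(\Bv_k,\Bv_k)$ is bounded and $\Bv_k\rightharpoonup\Bv$ in $H^1$, then $\Bv\in H$.

(C2) For each test field $\Bp$ in $D$ there are test fields $\Bp_k\rightharpoonup\Bp$ in $D_k$, of bounded energy, which differ from $\Bp$ only in an $o(1)$-neighbourhood of the altered part of its support. They satisfy $\fa_k(\Bv_k,\Bp_k)\to\fa(\Bv,\Bp)$ whenever $\Bv_k\rightharpoonup\Bv$ in $H^1(\{r<r_2\})$ and the $\Bv_k$ are solenoidal, vanish outside $D_k$ and have bounded energy.

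\begin{lemma}\label{le:stab}
Suppose that the media converge. For large $k$ one can modify $M_k$ inside the collar, keeping it comparable to $M$, so that $(D_k,M_k)$ carries a flow $\Bu_k$ with the following properties: $\Bu_k=\Bu$ for $r\ge r_2$, $\Bu_k\rightharpoonup\Bu$ in $H^1_{loc}$, and
\begin{equation}\label{econv}
\cE_k(\Bu_k-\Bp_k)\to\cE(\Bu-\Bp)
\end{equation}
for every test field $\Bp$ supported in $\{r<r_1\}$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reformulation.} Fix $r_1<r'<r''<r_2$ and a cut-off $\zeta(r)$, equal to $1$ for $r\le r'$ and to $0$ for $r\ge r''$. If $\Bv$ has zero flux through both ducts, let $\zeta\star\Bv$ be obtained by multiplying its stream function, normalized to vanish on their walls, by $\zeta$. This operation preserves test fields. By Hardy's inequality it is bounded in the energy norm.

Choose a test field $\Bc$ with the same flux as $\Bu$ through the ducts, and let $\Bc_k$ be given by (C2). Then $\Bu=\boldsymbol a+\Bc+\Bw_0$, where $\Bw_0=\zeta\star(\Bu-\Bc)\in H$ and $\boldsymbol a$ vanishes for $r\le r'$.

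Let $X=H^{-3/4}$ on a large ball, so that the embeddings $L^{3/2}\subset X\subset H^{-1}$ are compact. For $\Bf\in X$ let $S_k\Bf\in\boldsymbol a+\Bc_k+H_k$ solve
\[
\fa_k(S_k\Bf,\Bp)=\langle\Bf,\Bp\rangle\qquad(\Bp\in H_k),
\]
and define $S$ in the same way. By (C1) and (C2), $S_k\Bf_k\rightharpoonup S\Bf$ in $H^1$ whenever $\Bf_k\to\Bf$ in $H^{-1}$.

Put $T_k\Bf=-(S_k\Bf\cdot\nabla)S_k\Bf\in L^{3/2}$, extended by zero for $r\geq r_2$, and define $T$ likewise. These maps are continuous and compact on $X$, and $T_k\to T$ uniformly on bounded sets. The map $T$ is quadratic, and $\Bf_0=-(\Bu\cdot\nabla)\Bu$ is a fixed point of it. Let $K=T'(\Bf_0)$.

\emph{Step 2. Finitely many controls.} We claim that the range of $I-K$, together with the smooth fields compactly supported in $D\cap\{r'<r<r''\}$, spans $X$. Since $K$ is compact, it suffices to consider a functional $\Bx$ which annihilates both. Then $\Bx=K^*\Bx\in H$, and in $B$ it solves the adjoint system
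\[
-\Delta\Bx+\Bu\times\curl\Bx+2(\nabla\Bu)^T\Bx+M\Bx+\nabla\pi=0,\qquad\nabla\cdot\Bx=0 .
\]
Here $\Bu$, $\nabla\Bu$ and $M$ are locally bounded. Let $\omega$ be the scalar vorticity of $\Bx$. With a suitable sign, the pair $W=(\xi^r-i\xi^z,\ \pi\pm i\omega)\in H^1_{loc}$ satisfies $|\bar\partial W|\le C|W|$ locally in the $(r,z)$-plane, off the axis. After normalizing $\pi$, it vanishes on an open set. By Carleman's theorem \cite{Ca}, a vector function with these two properties vanishes on the whole connected component. So $\Bx=0$, which proves the claim.

Thus there are a finite-dimensional space $Y$ of such smooth fields and a bounded right inverse of $(\Bf,\boldsymbol g)\mapsto(I-K)\Bf-\boldsymbol g$ on $X\times Y$. We rewrite $\Bf_0+\Bf=T_k(\Bf_0+\Bf)+\boldsymbol g$ as
\[
(I-K)\Bf-\boldsymbol g=T_k(\Bf_0+\Bf)-T\Bf_0-K\Bf .
\]
On the ball $\|\Bf\|_X\le\rho$ the right side is a compact map of size $C\rho^2+o(1)$. Schauder's theorem gives solutions with $\Bf_k\to0$ and $\boldsymbol g_k\to0$. Hence $\hat\Bu_k=S_k(\Bf_0+\Bf_k)=\boldsymbol a+\Bc_k+\Bw_k$ solves \eqref{Br} in $D_k\cap\{r<r_2\}$ with the additional force $\boldsymbol g_k$, and $\hat\Bu_k\rightharpoonup\Bu$.

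\emph{Step 3. Gluing.} In the collar, $M$ is a smooth function divided by $\sigma(1-\sigma)$. On fields vanishing at the walls, Hardy's inequality gives $\|M\Bv\|_{W^{l,p}}\le C\|\Bv\|_{W^{l+1,p}}$. Local regularity for the Stokes system \cite[Chapter IV]{Ga} can therefore be iterated. It shows that $\hat\Bu_k\to\Bu$ and $\nabla\hat P_k\to\nabla P$ in $C^\infty$ up to the walls, locally in $r_1<r<r_2$. Testing with the product $\zeta\Bc_k$ and using (C2), we see that the difference between the pressures in the two ducts converges as well. So we can normalize $\hat P_k\to P$ in both.

Set $\Bu_k=\hat\Bu_k$ for $r\le r'$, and $\Bu_k=\Bu+\zeta\star(\hat\Bu_k-\Bu)$ for $r\geq r'$. Let $P_k=P+\zeta(\hat P_k-P)$ in the collar. Since $\Bu$ vanishes there exactly to first order, the direction field of $\Bu_k$ converges smoothly up to the walls. The force $\cL\Bu_k-\nabla P_k$ converges smoothly to the nonvanishing force of $\Bu$. It is parallel to $\Bu_k$ except for $r'\le r\le r''$. By Lemma \ref{le:char}, its normal component is removed by a pressure correction which is supported in the collar and tends to zero in $C^1$. Then \eqref{cond} holds and defines the new $M_k$.

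The identity
\[
\Bu_k=\Bc_k+\zeta\star\Bw_k+(\Bu-\Bc-\zeta\star\Bw_0)
\]
shows that $\Bu_k\in V(D_k,M_k)$, since the last term is a limit of test fields supported in $r\ge r'$. Finally, test the equation of $\hat\Bu_k$ with $\zeta\star\Bw_k$, and apply (C2) to $\fa_k(\hat\Bu_k,\Bc_k)$. This shows that the energy of $\Bu_k$ in $\{r<r'\}$ converges. In the rest of the domain the convergence is smooth. Together with (C2), applied to $\Bv_k=\Bu_k$ and to $\Bv_k=\Bp_k$, this gives \eqref{econv}.
\end{proof}

\subsection{Three changes of the medium}
Take $r_0<r_1-2$ in the same straight part as the collar, and let $\mathcal Q=\{|r|<r_0,\ |z|<r_0\}$. Suppose that $D\cap\{r<r_0\}\subset\Lambda\cap\mathcal Q$.

\begin{lemma}\label{le:ops}
In each of the following cases the media converge.

(i) The sets $D_k$ increase to $D$, and $M_k=M$.

(ii) The set $B$ is Lipschitz and $M\le C\dist(\cdot,\partial D)^{-2}$ on $B$. The set $D_k$ is $D\cup(\Lambda\cap\mathcal Q)$, less finitely many fixed discs which are components of the complement of $D$. We put $M_k=\min(M,k)$ on $D\cap\mathcal Q$, and $M_k=k$ on $D_k\setminus D$, except that $M_k=0$ at those points of $D_k\setminus D$ where $\varrho<1/k$.

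(iii) The function $M$ is bounded in $D\cap\mathcal Q$ and vanishes near the axis. We put $M_k=0$ in $\mathcal Q$, and obtain $D_k$ by removing from $D\cap\mathcal Q$ a suitable finite family of disjoint closed discs of the $(r,z)$-plane. The sum of their radii tends to zero, and they lie within $o(1)$ of the set where $M\neq0$.
\end{lemma}

\begin{proof}
In (i) and (ii) take $\Bp_k=\Bp$ for large $k$. Then (C2) is clear, and so is (C1) in case (i). In case (ii) a weak limit vanishes almost everywhere outside $B$. As $B$ is Lipschitz, it is an $H^1$-limit of test fields in $B$. By Hardy's inequality it belongs to $H$.

In case (iii), (C1) holds since $H_k\subset H$ and $M$ is bounded where it is changed. Write $\tilde\Bv=\varrho\Bv$, which is solenoidal in the $(r,z)$-plane. Up to a constant factor,
\[
\fa(\Bv,\Bp)=\int\big(\nabla\tilde\Bv:\nabla\tilde\Bp+M\tilde\Bv\cdot\tilde\Bp\big)\varrho^{-1}\,dr\,dz+\dots,
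\]
where the omitted terms contain at most one derivative and pass to weak limits.

Take the squares of a grid of side $\kappa=1/k$ which lie in $D\cap\mathcal Q$. Let $x_i$ be the centre of a square on which $M$ has mean $M_i>0$. Remove the disc with centre $x_i$ and radius $a_i=\kappa e^{-L_i}$, where $L_i=4\pi/(\kappa^2M_i)$. For $\Be\in\R^2$, the stream function
\[
L_i^{-1}\,\Be^\perp\!\cdot(x-x_i)\Big(\log\frac{\rho}{a_i}-\frac12+\frac{a_i^2}{2\rho^2}\Big),\qquad\rho=|x-x_i|,
\]
defines a planar Stokes flow which vanishes on the disc and exerts the force $4\pi\Be/L_i$ on it. It equals $\Be+O(|\Be|/L_i)$ for $\rho\asymp\kappa$. Cut off its stream function and pressure in $\kappa/4<\rho<\kappa/2$, to obtain a field $W_i[\Be]$ equal to $\Be$ for $\rho\ge\kappa/2$. The Stokes residual is supported in this annulus, is $O(|\Be|)$, and has integral $\kappa^2M_i\Be$. So if $\tilde\Bv$ is solenoidal and vanishes on the disc, and $\bar\Bv_i$ is its mean on the square, then
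\begin{equation}\label{cell}
\int\nabla\tilde\Bv:\nabla W_i[\Be]=\kappa^2M_i\,\Be\cdot\bar\Bv_i+O\big(\kappa^2|\Be|\,\|\nabla\tilde\Bv\|_{L^2(\text{square})}\big).
\end{equation}
Also $\|\nabla W_i[\Be]\|_{L^2}\le C\kappa|\Be|$.

On each such square add $W_i[\tilde\Bp(x_i)]-\tilde\Bp(x_i)$ to $\tilde\Bp$. Then remove $\tilde\Bp-\tilde\Bp(x_i)$ on the disc by cutting off its stream function within radius $2a_i$, which has negligible energy. A local approximation makes the result a test field $\Bp_k$ in $D_k$. These fields have bounded energy and converge to $\Bp$ in $L^2$. Freeze $\varrho$ on each square and sum \eqref{cell}. The errors add up to $O(\kappa)$, and the main terms converge to $\int_{\mathcal Q}M\tilde\Bv\cdot\tilde\Bp\,\varrho^{-1}$. This is (C2).
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
\emph{Step 1. Iteration.} Start from the flow $\Bu^0$ of Proposition \ref{pr:chain}, and proceed in rounds $\nu=1,2,\dots$. At the start of round $\nu$, \emph{mark} a test field $\Bp^\nu$ such that $\cE(\Bu-\Bp^\nu)<2^{-\nu}$ for the current flow $\Bu$. Choose a straight part beyond all earlier changes and beyond the supports of all marked fields. In it choose $r_0$ and, to the right of $r_0$, three well separated collars. Apply Lemma \ref{le:stab} three times, using the collars from left to right.

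First use Lemma \ref{le:ops}(i). We slightly thicken the finitely many plates in $\{r<r_0\}$, together with the cusps at which they open into thick walls. This makes the domain locally Lipschitz in $\{r<r_0\}$ and gives the bound on $M$ required in (ii). Next use (ii), keeping the discs of the earlier rounds. Last use (iii). After the round, the domain in $\mathcal Q$ is $\Lambda$ less finitely many discs, and $M=0$ there. Later rounds do not change the medium in the interior of $\mathcal Q$. We take their discs outside $\mathcal Q$, as we may by omitting the squares that meet it.

At the $l$-th application of Lemma \ref{le:stab}, replace each marked field by the corresponding field from (C2), and take $k$ so large that the following hold.
\begin{itemize}
\item For each marked field, $\cE(\Bu-\Bp^\nu)$ increases by less than $2^{-l}$, and the support grows by less than $2^{-l}$.
\item The change of $\Bu$, which has bounded support, is less than $2^{-l}c$ in $L^p$ for $2\le p\le5$. Here $c=\frac12\|\Bu^0\|_{L^2(B_0)}>0$ for a fixed ball $B_0$. This is possible by Rellich's theorem.
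\item The new discs, or the rings which they generate, have total radius and total area less than $2^{-l}\eta$.
\end{itemize}

\emph{Step 2. The limit.} The sets $\mathcal Q$ exhaust the space. So the discs form a locally finite disjoint family, and their complement $\Omega$ in $\Lambda$ is a smooth domain. The flows converge in $L^5_{loc}$ and weakly in $H^1_{loc}$ to a field $\Bu$, and $\Bu\ne0$ on $B_0$. Since the friction eventually vanishes on every bounded set, $\Bu$ is a weak solution of \eqref{NS} in $\Omega$. It is smooth up to the boundary by the standard regularity theory \cite{Ga}.

Each marked field changes only finitely often, and it ends as a test field $\Bp^\nu$ in $\Omega$. By weak lower semicontinuity,
\[
\int_\Omega|\nabla(\Bu-\Bp^\nu)|^2\le2^{1-\nu}.
\]
Hence $\Bu\in V(\Omega)$. This proves Theorem \ref{th2}.

In the axisymmetric case $\Bu$ has no swirl by construction. Since $\Bu-\Bu^0\in L^p$ for $2\le p\le5$, we have $\Bu\in L^p$ for $4<p\le5$. Also $\Bu\in L^6$ by Sobolev's inequality, and interpolation completes the proof of Theorem \ref{th1}.
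\end{proof}

\end{document}
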